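\documentclass[aps,prx,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Hidden outliers and the sharp recovery window of discontinuous BBP transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the eigenvalue density of a noise matrix vanishes as $(\lambda_+-\lambda)^{a-1}$ with $a>2$, the Baik--Ben Arous--P\'ech\'e (BBP) transition is discontinuous. Bocchi, Biroli, Cammarota and Ricci-Tersenghi argued that at finite size $N$ the signal then remains recoverable in a window of width $N^{-1/a}$ below the threshold. We prove, for their deformed Gaussian and reweighted Wishart ensembles, that the true window is polynomially wider: its width is $N^{-1/(2a-2)}$. Inside it, a single eigenvector carries the full critical overlap, even when its eigenvalue is buried in the spectrum, and it can be identified from the spike strength. Beyond it, the signal spreads into a Breit--Wigner resonance and, for rotationally invariant noise, every estimator fails. We obtain the limit law of the overlaps at the crossover. We also compute the exact scaling functions of the leading eigenpair. Its overlap is all or nothing, and the mean has a Weibull tail in place of the proposed power law.
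\end{abstract}

\maketitle

\section{Introduction}

A rank-one signal added to a large random matrix produces an informative outlier once its strength $\alpha$ exceeds a threshold $\alpha_c$. This is the BBP transition \cite{EJ,BBP}, whose large-$N$ formulas were established for general invariant models by Benaych-Georges and Nadakuditi \cite{BGN}. At a square-root edge the overlap grows continuously from zero, and for Gaussian ensembles its critical law is now known \cite{BWZ}.

Edges of the form $(\lambda_+-\lambda)^{a-1}$ with $a>2$ behave differently \cite{PB,KLO,Bou,Fra}. Without a signal, the largest eigenvalue has Weibull statistics on the scale $N^{-1/a}$, as proved by Lee and Schnelli \cite{LS} and by Kwak, Lee and Park \cite{KLP}. Bocchi, Biroli, Cammarota and Ricci-Tersenghi \cite{BBCR} showed that with a signal the overlap jumps at $\alpha_c$ to a value $m>0$. They argued that an informative outlier survives for $\alpha_c-\alpha\lesssim N^{-1/a}$, and tested a scaling ansatz numerically. Strong finite-size effects are also seen in neural-network Hessians \cite{ABC}. More recent work finds jumps with another origin, the crossing of two isolated eigenvalues \cite{FAV,CV}.

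The analysis of Ref.~\cite{BBCR} stops when the outlier meets the largest noise eigenvalue. Its Appendix E observes that the outlier may continue further, and leaves open both the description of that regime and a criterion for finding the informative eigenvector.

Here we solve both problems. The informative eigenvector survives as long as $\alpha_c-\alpha\ll N^{-1/(2a-2)}$, and this condition is sharp, with no logarithmic gap. For $a=3$ the window grows from $N^{-1/3}$ to $N^{-1/4}$. We identify the limit law at the boundary and show that no estimator does better when the noise is rotationally invariant. We also determine the scaling functions left unspecified in Ref.~\cite{BBCR}, and correct the tail proposed there.

The picture of a level dissolving in a continuum is classical \cite{Fano}. Our crossover is a doorway-state model, of the kind studied for Poisson and Gaussian backgrounds in Ref.~\cite{KGA}, here with a Rosenzweig--Porter background \cite{RP}. Resonances of a rank-one term with an i.i.d.\ diagonal were analyzed in Ref.~\cite{ASW}. Our contribution is to derive this structure from the two spiked ensembles, together with the resulting thresholds. All proofs are in the appendices.

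\section{Spectral Theory below the BBP Threshold}

\subsection{Structure of the Edge}

Let $M=A+\alpha vv^\top$, with $v$ uniform on the unit sphere of $\mathbb R^N$ and independent of $A$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $M$, let $w_k$ be the squared overlap of the $k$th eigenvector with $v$, and set $Q=\max_kw_k$. With $G(z)=(z-A)^{-1}$, the Sherman--Morrison formula gives
\begin{equation}
\sum_k\frac{w_k}{z-\lambda_k}=\frac{\alpha^{-2}}{\alpha^{-1}-v^\top G(z)v}-\frac1\alpha .
\label{SM}
\end{equation}

Both ensembles contain $n\propto N$ i.i.d.\ variables $h_i$, whose indices we call sites. We rescale their upper endpoint to one and take their density to be
\begin{equation}
P(h)=p(h)(1-h)^{a-1},\qquad 0\le h\le1,\qquad a>2,
\end{equation}
where $p\in C^2[0,1]$ is positive. Brackets $\langle\cdot\rangle$ denote the average over $P$.

The spectral distribution of $A$ converges to a law $\mu$ with Stieltjes transform $g$ \cite{Pastur,MP}. For $\im z>0$ there is a unique $\omega$ with $\im\omega>0$ that solves the first equation below, and $g$ is given by the second:
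\begin{equation}
z=\Phi(\omega)\equiv b\,\omega+b_0+\Big\langle\frac{\psi(h)}{\omega-h}\Big\rangle,\qquad g(z)=\Psi(\omega).
\label{param}
\end{equation}
The next two sections give $b,b_0,\psi,\Psi$. We assume throughout the condition for a discontinuous transition \cite{BBCR},
\begin{equation}
\theta\equiv b^{-1}\big\langle\psi(h)/(1-h)^2\big\rangle<1 .
\end{equation}
The edge is described by the constants
\begin{gather}
\lambda_+=\Phi(1),\qquad \alpha_c=1/\Psi(1),\qquad Z=\Phi'(1)=b(1-\theta),\nonumber\\
\chi=-\frac{\Psi'(1)}{Z}=-g'(\lambda_+),\qquad m^2=\frac1{\alpha_c^2\chi},\qquad c_\rho=\frac nN\,\frac{p(1)}{Z^a}.
\end{gather}

\subsection{Outlier or Resonance}

Let $\delta=\alpha_c-\alpha$ tend to zero as $N\to\infty$, with either sign. Define the real number $h_\alpha$ near one, and the predicted position $E$ of the outlier, by
\begin{equation}
\re\Psi(h_\alpha+i0)=1/\alpha,\qquad E=\re\Phi(h_\alpha+i0).
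\label{Edef}
\end{equation}
Then $1-h_\alpha\sim m^2\delta/Z$ and $\lambda_+-E\sim m^2\delta$. To leading order, the limiting density at $E$ is
\begin{equation}
\varrho\equiv\frac nN\frac{P(h_\alpha)}{Z}\sim c_\rho(m^2\delta)^{a-1}\quad(\delta>0),\qquad \varrho=0\quad(\delta\le0).
\end{equation}

A heuristic argument suggests the relevant parameter. Replacing $v^\top Gv$ by $g$ in Eq.~\eqref{SM} gives a resonance at $E$ of half-width $\Gamma=\pi\varrho/\chi$. The level spacing there is $1/(N\varrho)$. The resonance should consist of a single eigenvalue as long as $\Gamma$ is smaller than the spacing, however many eigenvalues lie above it. The ratio of the two is $\pi\kappa^2$, where
\begin{equation}
\kappa=\varrho\sqrt{N/\chi}\;\asymp\;\sqrt N\,\max(\delta,0)^{a-1}.
\end{equation}

\section{The deformed GOE ensemble}

Ensemble (G) is $A=\operatorname{diag}(h_i)+\sigma W$, where $\sigma>0$ and $W$ is an independent GOE matrix with $\EE W_{ij}^2=(1+\delta_{ij})/N$. Here $n=N$, $\omega=z-\sigma^2g$, and
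\begin{equation}
b=1,\qquad b_0=0,\qquad\psi=\sigma^2,\qquad\Psi(\omega)=\Big\langle\frac1{\omega-h}\Big\rangle,\qquad\chi=\frac{\theta}{\sigma^2Z}.
\end{equation}
Equation~\eqref{Edef} reads $\mathrm{P.V.}\langle(h_\alpha-h)^{-1}\rangle=1/\alpha$ and $E=h_\alpha+\sigma^2/\alpha$. For the density $P=a(1-h)^{a-1}$ of Ref.~\cite{BBCR}, $\theta=a\sigma^2/(a-2)$ and $\alpha_c=(a-1)/a$. In this ensemble we set $\tau=\sigma^2$ and $t=\sqrt\theta$.

\section{Reweighted Wishart ensemble}

Ensemble (W) is $A=q\sum_{i=1}^nh_iy_iy_i^\top$, where $q=N/n$ is fixed and the $y_i$ are independent vectors with i.i.d.\ $\mathcal N(0,1/N)$ entries. Here
\begin{equation}
b=q,\qquad b_0=\langle h\rangle,\qquad\psi=h^2,\qquad\Psi(\omega)=\frac1{q\omega},\qquad\chi=\frac1{qZ}.
\end{equation}
Thus $\alpha_c=q$, $m^2=1-\theta$, $h_\alpha=\alpha/q$ and $E=\alpha+\mathrm{P.V.}\langle hh_\alpha/(h_\alpha-h)\rangle$. For $P=a(1-h)^{a-1}$, $\theta=2/[q(a-1)(a-2)]$. In this ensemble we set $\tau=q$ and $t=1$, so that $t^2=\tau\chi Z$ in both cases.

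\section{Finite-Size Scaling Theory of the Hidden Outlier}

Unless specified otherwise, statements hold for both ensembles and limits of random quantities are in probability. The symbols $O_P$ and $o_P$ have their usual meaning, and w.h.p.\ means with probability tending to one.

\subsubsection{Statistics of the overlaps of all eigenvectors}

We first define the crossover model. Take Poisson points $\xi_i$ of intensity $\kappa_0$ on $[-\ell,\ell]$ and add one index $0$. Let $J_{ij}=J_{ji}$ be independent centered Gaussians of variance $1+\delta_{ij}$, and define the symmetric matrix
\begin{equation}
H_{00}=0,\qquad H_{0i}=J_{0i},\qquad H_{ij}=\xi_i\delta_{ij}+tJ_{ij}.
\label{door}
\end{equation}
Let $\nu^{(\ell)}$ be the spectral measure of $H$ at the vector $e_0$.

\begin{theorem}\label{T1}
Let $\delta\to0$.

(i) If $\kappa\to0$, then $M$ has an eigenvalue $\lambda_*=E+O_P(N^{-1/2})$ whose squared overlap tends to $m^2$. Over the remaining eigenvalues, $\max_kw_k\to0$ and $\sqrt N\min_k|\lambda_k-E|\to\infty$.

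(ii) Let $\kappa\to\kappa_0\in(0,\infty)$. As $\ell\to\infty$, $\nu^{(\ell)}$ converges in law to a purely atomic probability measure $\nu_{\kappa_0,t}$. The numbers $w_k/m^2$, sorted in decreasing order, converge jointly in law to the sorted masses of its atoms. The limit of $Q$ lies almost surely in $(0,m^2)$.

(iii) If $\kappa\to\infty$, then $Q\to0$. For every continuous $F$ of compact support,
\begin{equation}
\sum_kw_kF\Big(\frac{\lambda_k-E}{\Gamma}\Big)\to m^2\int\frac{F(x)\,dx}{\pi(1+x^2)} .
\label{BW}
\end{equation}
\end{theorem}

Passing to subsequences, we see that $Q\to m^2$ if and only if $\kappa\to0$, and that $Q\to0$ if and only if $\kappa\to\infty$. The pre-critical region therefore ends at
\begin{equation}
\boxed{\alpha_c-\alpha\asymp N^{-1/(2a-2)}}
\label{window}
\end{equation}
Since $a>2$, this exceeds $N^{-1/a}$ by a positive power of $N$. On this scale the limiting density places of order $N^{(a-2)/(2a-2)}$ eigenvalues above $E$.

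Part (i) also gives the identification criterion: \emph{choose the eigenvector whose eigenvalue is closest to $E$}. It requires $\alpha$ and the parameters of the ensemble, but not the individual $h_i$.

\subsubsection{Statistics of the largest eigenvalue and of its eigenvector}

The scale $N^{-1/a}$ marks the point where the informative eigenvector stops being the leading one.

\begin{theorem}\label{T2}
Let $N^{1/a}(\alpha-\alpha_c)\to y\in\mathbb R$, and let $X>0$ satisfy $\PP(X>x)=e^{-c_\rho x^a/a}$. Then, in law,
\begin{equation}
\big(N^{1/a}(\lambda_1-\lambda_+),\ \sqrt{w_1}\big)\to\big(\max(m^2y,-X),\ m\,\mathbf 1\{X>-m^2y\}\big).
\end{equation}
\end{theorem}

The two scaling functions of Ref.~\cite{BBCR} are the means of these limits. For $y\le0$ they are
\begin{equation}
\boxed{\mathcal F(y)=-\int_0^{m^2|y|}e^{-c_\rho x^a/a}\,dx,\qquad \mathcal G(y)=m\,e^{-c_\rho(m^2|y|)^a/a}}
\label{scaling}
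\end{equation}
For the Wishart parameters used there, $a=3$ and $q=5$, this gives $\mathcal G(y)=\sqrt{4/5}\,e^{-|y|^3/625}$.

Overlaps are bounded, so $\EE\sqrt{w_1}\to\mathcal G(y)$. This excludes the tail $|y|^{-a/2}$ proposed in Ref.~\cite{BBCR}. That tail was obtained by matching with the overlap of an uninformative eigenvector. At fixed $y$ this contribution vanishes as $N\to\infty$, so it does not constrain $\mathcal G$.

\subsubsection{Optimal recovery}

Let $\mathcal O_N=\sup_{\hat v}\EE(\hat v\cdot v)^2$, where the supremum is over all unit vectors $\hat v$ computed from $M$, possibly with extra randomness. In (W) the noise is rotationally invariant. In (G) we make it so by conjugating $A$ with an unobserved Haar matrix, since otherwise the disorder could be removed by erasing the diagonal. This leaves the joint law of the $(\lambda_k,w_k)$ unchanged.

\begin{theorem}\label{T3}
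(i) Suppose that $\alpha$ is known and $\delta\to0$. Then $\mathcal O_N\to m^2$ if and only if $\kappa\to0$, and $\mathcal O_N\to0$ if and only if $\kappa\to\infty$.

(ii) In (W), suppose that $\alpha$ is unobserved and uniform on $[\alpha_c-2\delta,\alpha_c-\delta]$, with $\delta\downarrow0$. Then $\mathcal O_N\to m^2$ if $N\delta^a\to0$, and $\mathcal O_N\to0$ if $N\delta^a\to\infty$.
\end{theorem}

Equation~\eqref{window} is thus an information-theoretic limit. In the Wishart ensemble, the narrower window of Ref.~\cite{BBCR} is the limit for an observer who knows the distance to the threshold only up to a constant factor.

\section{Discussion and Conclusions}

A discontinuous BBP transition has two finite-size scales. At distance $N^{-1/a}$ below the threshold, the outlier is overtaken by noise eigenvalues and keeps its overlap. The sample-to-sample variability of the leading eigenvector records only which eigenvalue is on top. The information is lost at distance $N^{-1/(2a-2)}$, where the outlier hybridizes with its neighbors. In the crossover law the parameters of the ensemble enter only through $m$, $\kappa_0$ and $t$.

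In practice, a spectral method that examines only the leading eigenvector misses most of the pre-critical region. Our proofs assume Gaussian entries, $\theta<1$, and a signal independent of the noise. They do not cover the Hessians of Ref.~\cite{ABC}, whose weights depend on the signal and whose density vanishes faster than any power. It would be interesting to know whether the condition $N\varrho^2\ll1$ governs that problem too.

\appendix

\section{Expansion of the Limiting Stieltjes Transform}\label{A}

Extended by zero to $h>1$, the function $P$ has a H\"older-continuous derivative near one. The Plemelj--Privalov theorem states that the Cauchy transform of a H\"older function is continuous up to the real axis. Hence $\Phi$ and $\Psi$ are $C^1$ on a closed upper half-disc around one. Since $\Psi'(1)\neq0$, Eq.~\eqref{Edef} defines $h_\alpha$, with the stated asymptotics, and $\Phi(h_\alpha)=E-i\pi\psi(h_\alpha)P(h_\alpha)$.

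The imaginary part of Eq.~\eqref{param} gives
\begin{equation}
\im\omega\ge\im z/b,\qquad\big\langle\psi/|\omega-h|^2\big\rangle\le b .
\label{imag}
\end{equation}
By Cauchy--Schwarz, $|z-\lambda_+|=|\Phi(\omega)-\Phi(1)|\ge b(1-\sqrt\theta)|\omega-1|$. So $\omega\to1$ as $z\to\lambda_+$, and we may linearize:
\[
(Z+o(1))(\omega-h_\alpha)=z-E+i\pi\psi(h_\alpha)P(h_\alpha).
\]
Insert this in $\Psi$. In (G), $\im\Psi(h_\alpha)=-\pi P(h_\alpha)$ and $1+\sigma^2\chi=1/Z$. In (W), $\Psi(h_\alpha)$ is real. In both cases, as $z\to\lambda_+$ and $\delta\to0$,
\begin{equation}
g(z)=\alpha^{-1}-\chi(z-E)-i\pi\varrho+o(|z-E|+\varrho).
\label{exp}
\end{equation}
Taking $\delta=0$ and $z=\lambda_++i\eta$ shows that $\int d\mu(\lambda)/(\lambda_+-\lambda)^2=\chi$.

Now let $z=E+i\eta$ with $c\varrho\le\eta\le\eta^*$, where $\eta^*$ is a small constant. The linearization gives $|\omega-h_\alpha|\le C\eta$. Together with Eq.~\eqref{imag}, this yields, for all real $h$,
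\begin{equation}
|\omega-h|\asymp|h-h_\alpha|+\eta,\qquad |g(z)-\alpha^{-1}|\le C\eta .
\label{dist}
\end{equation}
Since $P(h)\le C(\varrho+|h-h_\alpha|^{a-1})$, we get, for $d\ge0$,
\begin{equation}
\int_{d\le|h-h_\alpha|\le\epsilon}\frac{P(h)\,dh}{|\omega-h|^2}\le C\Big(\frac{\varrho}{d+\eta}+\epsilon^{a-2}\Big).
\label{near}
\end{equation}

Finally, Eq.~\eqref{SM} at fixed $z$ shows that $\sum_kw_k\delta_{\lambda_k}$ converges weakly to the measure with Stieltjes transform $g/(1-\alpha_cg)$. By Eq.~\eqref{exp}, this measure has an atom of mass $m^2$ at $\lambda_+$.

It has no other atom. At an atom $x$ we must have $g(x+i\eta)\to1/\alpha_c$, so $\omega$ tends to a real number $\omega_*$. Equation~\eqref{imag} and Fatou's lemma exclude $\omega_*\in(0,1)$. The same bound gives uniform integrability, so that $\Psi(\omega_*)=1/\alpha_c$ and $\Phi(\omega_*)=x$. Positivity of $\Psi(\omega_*)$ excludes $\omega_*\le0$. Since $\Psi$ is strictly decreasing on $[1,\infty)$, we conclude that $\omega_*=1$ and $x=\lambda_+$.

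\section{Finite-$N$ Estimates for the Stieltjes Transform}\label{B}

When $\kappa$ is bounded, fix $L\to\infty$ so slowly that $L\le\log N$ and $L^2|\delta|^{a-2}\to0$. If $\kappa\to0$, require also $L\kappa\to0$. For $0\le\ell\le L$, let $A_\ell$ be obtained from $A$ by deleting the sites with
\[
\ell<\sqrt N|h_i-h_\alpha|\le L .
\]
In particular $A_L=A$. In (G), deletion removes a row and a column, and the resolvent is padded with zeros. In (W) it removes one term of the sum. When $\kappa\to\infty$ we consider only $A$ itself.

\subsection{Cavity identities}

Let $G$ be the resolvent of $A_\ell$ at $z=E+i\eta$, with $\eta\ge N^{-1/2}$. Sums run over the sites that are present. Set
\[
g_N=N^{-1}\Tr G,\qquad\Delta=g_N-g,\qquad S=N^{-1}\Tr GG^*=|\im g_N|/\eta .
\]
A superscript $(i)$ denotes the further deletion of site $i$. In (G), let $y_i$ be the $i$th column of $W$ restricted to the other present sites. Block inversion in (G) and the Sherman--Morrison formula in (W) give
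\begin{equation}
G=G^{(i)}+s_i\phi_i\phi_i^\top ,
\label{rank}
\end{equation}
with the following notation:
\[
\begin{array}{c|cccc}
&\phi_i&\Sigma_i&1/s_i&1/r(h)\\\hline
\text{(G)}&\ e_i+\sigma G^{(i)}y_i\ &\ \sigma W_{ii}+\sigma^2y_i^\top G^{(i)}y_i\ &\ z-h_i-\Sigma_i\ &\ \omega-h\\
\text{(W)}&\sqrt q\,G^{(i)}y_i&q\,y_i^\top G^{(i)}y_i&1/h_i-\Sigma_i&\ 1/h-1/\omega
\end{array}
\]
We also have
\begin{equation}
s_i=G_{ii}\quad\text{in (G)},\qquad s_i=h_i+qh_i^2\,y_i^\top Gy_i\quad\text{in (W)}.
\label{sG}
\end{equation}
Put $r_i=r(h_i)$, $Y_i=\Sigma_i-\tau g_N$ and $U_i=\|G^{(i)}y_i\|^2$. Then
\begin{equation}
s_i=\frac{r_i}{1-r_i(\tau\Delta+Y_i)} .
\label{sr}
\end{equation}

The standard rank-one bound $|\Tr G-\Tr G^{(i)}|\le1/\eta$ implies $S^{(i)}\le S+1$. The vector $y_i$ is Gaussian and independent of $G^{(i)}$, and $y_i^\top G^{(i)}y_i$ has conditional variance $2S^{(i)}/N$. Equivalence of moments for Gaussian quadratic forms then gives
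\begin{equation}
\EE\big[(N^2|Y_i|^4+U_i^4)\,\mathbf 1\{S\le K\}\,\big|\,h\big]\le C_K .
\label{mom}
\end{equation}

Define
\[
e=n^{-1}\sum_ir_i-\langle r\rangle,\qquad \Theta=n^{-1}\sum_is_i-\langle r\rangle=e+n^{-1}\sum_ir_is_i(\tau\Delta+Y_i).
\]
In (G), $g_N=n^{-1}\sum_is_i$ and $g=\langle r\rangle$. In (W), computing $\Tr A_\ell G$ gives $zg_N-1=N^{-1}\sum_i\Sigma_is_i$, while $zg-1=g\langle r\rangle$. Eliminating $z$ in the latter case, we obtain
\begin{equation}
\Delta=\Theta\quad\text{in (G)},\qquad\Delta=gg_N\Theta+\frac gN\sum_iY_is_i\quad\text{in (W)}.
\label{self}
\end{equation}

\subsection{Scales above $N^{-1/2}$}

The next proof uses the continuation in $\eta$ familiar from local laws \cite{ESY}.

\begin{lemma}\label{L1}
There is a constant $\Lambda$ such that, for any sequence $\ell\in[0,L]$, $\Delta(E+i\eta)=o_P(\eta)$ whenever $\eta\to0$, $\sqrt N\eta\to\infty$ and $\eta\ge\Lambda\varrho$. If $\kappa$ is bounded, then $S$ and $\sqrt N(g_N-1/\alpha)$ are tight at $z=E+\zeta/\sqrt N$, for each $\zeta$ with $\im\zeta>0$.
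\end{lemma}

\begin{proof}
We first bound two functions of the disorder, uniformly for $\max(\Lambda\varrho,N^{-1/2})\le\eta\le\eta^*$. Let
\[
I=(bn)^{-1}\sum_i\psi(h_i)/|\omega-h_i|^2 .
\]
This equals $\tau n^{-1}\sum_i|r_i|^2$ in (G) and $\tau|g|^2n^{-1}\sum_i|r_i|^2$ in (W). Fix $\theta<\theta_1<\theta_2<1$. Use Eq.~\eqref{near} near $h_\alpha$ and continuity elsewhere. For large $\Lambda$, small $\eta^*$ and large $N$, this gives $\EE I\le\theta_1$. Since $\im\omega\ge\eta/b$, the variance of $I$ is at most $C/(N\eta^2)$. Hence $\PP(I>\theta_2)\le C/(N\eta^2)$.

Next, $\EE|e|^2\le C/N$. Indeed the variance is $O(1/N)$, because $\langle|r|^2\rangle\le C$. A bias arises only from deleted sites, and so only for bounded $\kappa$. It is a difference of two integrals of $rP$ over intervals $|h-h_\alpha|\le d$, with $d\le L/\sqrt N$. In each, freeze the numerator $(\omega-h)rP$ at $h_\alpha$. The frozen integral is $O(\varrho)\log[(\omega-h_\alpha+d)/(\omega-h_\alpha-d)]$, which is $O(\varrho)=O(N^{-1/2})$ by Eq.~\eqref{dist}. The error is at most $Cd(|\delta|+d)^{a-2}\,d/\eta=o(N^{-1/2})$, by the choice of $L$.

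Fix a small $\epsilon>0$ and consider the scales $\eta_j=(1+\epsilon)^j\eta\le\eta^*$. At the largest one, $|\Delta|\le\epsilon\eta_j$ w.h.p., by weak convergence to $\mu$ (only $o_P(N)$ sites are deleted). Suppose this bound holds at $\eta_{j+1}$. By Eq.~\eqref{dist} and the monotonicity of $\eta^2S$, we have $S\le K$ on $[\eta_j,\eta_{j+1}]$, with $K$ independent of $\epsilon$. Since $|g_N'|\le S$ and $|g'|\le C$, it follows that $|\Delta|\le C\epsilon\eta_j$ at $\eta_j$.

At this scale $|r_i|\le C/\eta_j$, so $\sum_i|r_i|^4\le CN/\eta_j^2$ when $I\le\theta_2$. Put $V=n^{-1}\sum_i(1+|r_i|^2)|Y_i|$. By Eq.~\eqref{mom}, Markov's inequality and a union bound, the probability that $S\le K$ and one of the inequalities
\[
I\le\theta_2,\qquad\max_i|r_iY_i|\le\epsilon,\qquad|e|+V\le\epsilon^2\eta_j
\]
fails is at most $C_\epsilon/(N\eta_j^2)$. When all three hold, Eq.~\eqref{sr} gives $|s_i|\le(1+C\epsilon)|r_i|$, and Eq.~\eqref{self} gives
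\[
|\Delta|\le(1+C\epsilon)\theta_2|\Delta|+C\epsilon^2\eta_j .
\]
For small $\epsilon$ this implies $|\Delta|\le\epsilon\eta_j$. The failure probabilities sum to at most $C_\epsilon/(N\eta^2)+o(1)$, which proves the first claim.

For bounded $\kappa$, apply it at $\eta=R/\sqrt N$ with $R\to\infty$ slowly. Then w.h.p.\ $S\le KR^2$ down to $\eta=N^{-1/2}$, and at that scale $\sqrt N|g_N-1/\alpha|\le CR^3$. Since $R$ may diverge arbitrarily slowly, both quantities are tight at $\zeta=i$. The resolvent identity extends this to every $\zeta$.
\end{proof}

\subsection{The real axis}

\begin{lemma}\label{L2}
Let $\kappa$ be bounded and let $G_0=(E-A_0)^{-1}$. Then
\begin{equation}
\|G_0\|=o_P(\sqrt N),\qquad N^{-1}\Tr G_0^2\to\chi,\qquad N^{-1}\Tr G_0=\alpha^{-1}+O_P(N^{-1/2}).
\label{gap}
\end{equation}
Moreover $\max_i|s_i/r_i-1|\to0$ for $A_0$ at $z=E+i/\sqrt N$.
\end{lemma}

\begin{proof}
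Work with $A_0$ at this $z$. By Eq.~\eqref{dist}, $|r_i|\le C\sqrt N/L$. For continuous $F$,
\begin{equation}
n^{-1}\sum_iF(h_i)/|\omega-h_i|^2\to\big\langle F/(1-h)^2\big\rangle .
\label{LLN}
\end{equation}
Indeed the mean converges by Eq.~\eqref{near} with $d=L/\sqrt N$, and the variance is $O(L^{-2})$. In particular $N^{-2}\sum_i|r_i|^4=O_P(L^{-2})$. Since $S$ and $\sqrt N\Delta$ are tight, Eq.~\eqref{mom} and a union bound show that
\[
\max_i|r_i|\big(|\tau\Delta+Y_i|+(1+U_i)/\sqrt N\big)\to0 .
\]
Equation~\eqref{sr} now gives the last claim of the lemma. Equation~\eqref{rank} gives $|\sqrt S-\sqrt{S^{(i)}}|\le C|s_i|(1+U_i)/\sqrt N$, so $\max_i|S^{(i)}-S|\to0$.

We next show that $S\to\chi$. There are exact identities
\[
S=\frac1N\sum_i|s_i|^2(1+\sigma^2U_i)\quad\text{in (G)},\qquad E\,S=\re g_N+\frac1n\sum_i\frac{|s_i|^2}{h_i}U_i\quad\text{in (W)}.
\]
The first follows from $Ge_i=s_i\phi_i$. The second follows from $\re G=(E-A_0)GG^*$ and $Gy_i=(s_i/h_i)G^{(i)}y_i$. By Eq.~\eqref{LLN}, both take the form
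\[
S=\beta+o_P(1)+(1+o_P(1))\sum_ic_iU_i ,
\]
where the $c_i\ge0$ depend only on $h$ and $\sum_ic_i\to\gamma$. In (G), $(\beta,\gamma)=(\theta/\sigma^2,\theta)$. In (W), $(\beta,\gamma)=(1/(q\lambda_+),\,1-Z/\lambda_+)$, because $\lambda_+-\langle h/(1-h)^2\rangle=Z$. In both cases $\gamma<1$ and $\beta/(1-\gamma)=\chi$.

Choose $\epsilon_N\to0$ bounding all these errors w.h.p., and let $\mathcal D=\{\sum_ic_i\le\gamma+\epsilon_N\}$. For fixed $K$,
\begin{align*}
\EE[S\,\mathbf 1\{S\le K\}]&\le\beta+o(1)+(1+\epsilon_N)\,\EE\Big[\mathbf 1_{\mathcal D}\sum_ic_iU_i\mathbf 1\{S^{(i)}\le K+\epsilon_N\}\Big]\\
&\le\beta+o(1)+\gamma\,\EE[S\,\mathbf 1\{S\le K+2\epsilon_N\}] .
\end{align*}
In the second line we integrated over $y_i$, which replaces $U_i$ by $S^{(i)}$. Let $S_\infty$ be a subsequential limit in law of $S$. Letting $K\to\infty$ through continuity points of its law gives $\EE S_\infty\le\chi$.

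On the other hand, let $x_j=|z-\lambda_j(A_0)|^{-2}$, so that $S=N^{-1}\sum_jx_j$. Weak convergence gives
\[
N^{-1}\sum_j\min(x_j,K)\to\chi_K\equiv\int\min\big((\lambda_+-\lambda)^{-2},K\big)\,d\mu(\lambda),
\]
and $\chi_K\uparrow\chi$. Hence $S_\infty\ge\chi$ almost surely, and therefore $S\to\chi$. Furthermore $N^{-1}\max_jx_j\le\chi-\chi_K+o_P(1)$ for every $K$. So $\sqrt N$ times the distance from $E$ to the spectrum of $A_0$ diverges. We may then replace $z$ by $E$, which gives Eq.~\eqref{gap}.
\end{proof}

\section{Derivation of the Outlier and Resonance Regimes}\label{C}

Given $A$, the variable $v^\top Gv$ has mean $g_N$ and variance $O(S/N)$. For $\eta$ as in Lemma~\ref{L1}, Eqs.~\eqref{SM} and \eqref{exp} therefore give
\begin{equation}
\sum_k\frac{w_k}{E+i\eta-\lambda_k}=\frac{m^2+o_P(1)}{i(\eta+\Gamma)} .
\label{lor}
\end{equation}
In particular, $\sum_kw_k\eta^2/[(\lambda_k-E)^2+\eta^2]\to m^2$ whenever $\varrho+N^{-1/2}\ll\eta\ll1$. Apply this on one such scale much smaller than $\eta$ and on one much larger. Comparing with the indicator of $[E-\eta,E+\eta]$ gives the first statement in
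\begin{equation}
\sum_{|\lambda_k-E|\le\eta}w_k\to m^2,\qquad\max_{|\lambda_k-E|>\eta}w_k\to0\qquad(\varrho+N^{-1/2}\ll\eta\ll1).
\label{sum}
\end{equation}
The second follows because, by Appendix~\ref{A}, the rest of the spectral measure converges to a measure without atoms.

\emph{Proof of Theorem~\ref{T1}(i).} The mean number of sites deleted in $A_0$ is $O(L\kappa+L^aN^{1-a/2})=o(1)$. So $A=A_0$ w.h.p. By Lemma~\ref{L2}, there is $R\to\infty$ such that w.h.p.\ $A$ has no eigenvalue within $R/\sqrt N$ of $E$. By interlacing, $M$ has at most one there. Equation~\eqref{sum} shows that it has exactly one, of weight $m^2+o_P(1)$, and that all other weights vanish. Since $R$ may diverge arbitrarily slowly, $\sqrt N(\lambda_*-E)$ is tight. \qed

\emph{Proof of Theorem~\ref{T1}(iii).} Take $\eta=x\Gamma$ in Eq.~\eqref{lor}, with $x$ any large constant. The Stieltjes transform of $\sum_kw_k\delta_{(\lambda_k-E)/\Gamma}$ then converges to $m^2/(\zeta+i)$ on a half-line $\zeta=ix$. By analyticity this identifies every vague limit, and Eq.~\eqref{BW} follows. The limit has no atoms and has mass $m^2$, so it exhausts the weight in Eq.~\eqref{sum}. Hence $Q\to0$. \qed

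\section{Derivation of the Crossover Law}\label{D}

Here we prove Theorem~\ref{T1}(ii). We have $\delta\asymp N^{-1/(2a-2)}$, and we write $z=E+\zeta/\sqrt N$. The window $|h-h_\alpha|\le L/\sqrt N$ contains of order $L$ sites. On it, $P(h)/P(h_\alpha)=1+O(L/(\delta\sqrt N))$.

\subsection{Distant sites are negligible}

\begin{lemma}\label{L3}
If $\ell\to\infty$ with $\ell\le L$, then $\sqrt N\,v^\top[(z-A)^{-1}-(z-A_\ell)^{-1}]v\to0$ for each $\zeta$ with $\im\zeta>0$.
\end{lemma}

\begin{proof}
For the deleted sites write $\sqrt N(h_j-h_\alpha)=\varepsilon_jd_j$, with $\varepsilon_j=\pm1$ and $d_j>\ell$. Up to an error $O(L^2/(\delta\sqrt N))=o(1)$ in total variation, the signs are fair and independent of each other and of everything else. Also $\EE\sum_jd_j^{-2}=O(1/\ell)$.

Condition on the $d_j$ and restore the sites one at a time, obtaining resolvents $G_{[0]},G_{[1]},\dots$. Define
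\[
X_j=\sqrt N\big(N^{-1}\Tr G_{[j]}-\alpha^{-1},\ v^\top G_{[j]}v-\alpha^{-1}\big),
\]
and stop when $|X_j|$ first exceeds $K$. By Lemma~\ref{L1}, $X_0$ is tight. Before stopping, the imaginary parts bound both $N^{-1}\Tr G_{[j]}G_{[j]}^*$ and $\|G_{[j]}v\|^2$ by $K/\im\zeta$.

By Eq.~\eqref{rank},
\[
X_j-X_{j-1}=\frac{u_j}{-c\,\varepsilon_jd_j+u_j'},\qquad u_j=\big(\phi_j^\top\phi_j,\ N(v^\top\phi_j)^2\big).
\]
The denominator is $\sqrt N/s_j$, and we take $c=1$ in (G) and $c=h_\alpha^{-2}$ in (W). The numerator does not depend on $\varepsilon_j$. Restricted to the event that we have not stopped before step $j$, both $u_j$ and $u_j'$ have second moments at most $C_{K,\zeta}$, as in Eq.~\eqref{mom}.

Outside an event of probability $C\sum_jd_j^{-2}$, we thus have $|u_j'|\le d_j/2$ at every step up to stopping. The increment is then $-\varepsilon_ju_j/(cd_j)+O(|u_j||u_j'|/d_j^2)$. The first terms form a martingale of total variance at most $C\sum_jd_j^{-2}$. The remainders have total expected size at most $C\sum_jd_j^{-2}$. By Doob's inequality the stopped process stays within $o_P(1)$ of $X_0$. Letting $K\to\infty$ completes the proof.
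\end{proof}

\subsection{Reduction to the doorway model}

Now fix $\ell$, and add to $A_0$ the $O_P(1)$ sites with $\sqrt N|h_i-h_\alpha|\le\ell$. Let $G$ be the resolvent of $A_0$, and form the vectors $y_i$ and $\phi_i$ relative to $A_0$. Block inversion in (G) and the Woodbury formula in (W) give
\[
\big(\alpha^{-1}-v^\top(z-A_\ell)^{-1}v\big)^{-1}=(\mathcal S^{-1})_{00},
\]
where $\mathcal S_{00}=\alpha^{-1}-v^\top Gv$, $\mathcal S_{0i}=\mathcal S_{i0}=-v^\top\phi_i$, and
\[
\mathcal S_{ij}=(z-h_i)\delta_{ij}-\sigma W_{ij}-\sigma^2y_i^\top Gy_j\quad\text{in (G)},\qquad\mathcal S_{ij}=\delta_{ij}/h_i-q\,y_i^\top Gy_j\quad\text{in (W)}.
\]

Expand $G=G_0-\zeta G_0^2/\sqrt N+\zeta^2G_0GG_0/N$. By Lemma~\ref{L2}, the last term contributes $o_P(N^{-1/2})$, uniformly for bounded $\zeta$. The lemma also gives $N^{-2}\Tr G_0^4\to0$. Hence the matrix elements of $G_0^2$ between the vectors $v,y_i$ converge to $\chi$ on the diagonal and to zero off it.

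Condition on $A_0$, on the set of sites missing from it, and on the components of $v$ on which $A_0$ acts. Three facts describe the remaining randomness.
\begin{itemize}
\item The variables $\sqrt N\,v^\top G_0y_i$ and $\sqrt N(y_i^\top G_0y_j-\delta_{ij}N^{-1}\Tr G_0)$ converge to independent Gaussians of variances $\chi$ and $(1+\delta_{ij})\chi$. For the quadratic forms this is Lyapunov's theorem in the eigenbasis of $G_0$. Independence from the linear forms follows by projecting the $y_i$ orthogonally to $G_0v$, which changes the forms $y_i^\top G_0y_j$ by $O_P(\|G_0\|/N)$.
\item In (G), the $\sqrt Nv_i$ converge to further independent standard Gaussians, since the number of missing sites diverges.
\item The missing $h_i$ are i.i.d.\ and asymptotically uniform in their window, and their number divided by its mean tends to one. So the points $\sqrt N(h_i-h_\alpha)$ in $[-\ell,\ell]$ converge to an independent Poisson process of intensity $Z\sqrt\chi\,\kappa_0$.
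\end{itemize}

Define the tight variable $\zeta_*=\sqrt N(v^\top G_0v-\alpha^{-1})/\chi$. Recall that $1/Z$ equals $1+\sigma^2\chi$ in (G) and $q\chi$ in (W). Asymptotically in conditional law, we have found
\begin{gather*}
\sqrt N\mathcal S_{00}=\chi(\zeta-\zeta_*),\qquad\sqrt N\mathcal S_{0i}=-J_{0i}/\sqrt Z,\\
\sqrt N\mathcal S_{ij}=\big[(\zeta-\zeta_*)/Z-\sqrt N(h_i-h_\alpha)-c_N\big]\delta_{ij}-\sqrt{\tau/Z}\,J_{ij},
\end{gather*}
where $c_N$ is tight and fixed by the conditioning. Multiply on both sides by $\operatorname{diag}(\chi^{-1/4},\chi^{1/4}Z^{1/2},\dots,\chi^{1/4}Z^{1/2})$ and put $\zeta'=\sqrt\chi(\zeta-\zeta_*)$. Since $t^2=\tau\chi Z$, the result is $\zeta'-H$, with $H$ as in Eq.~\eqref{door}. The Poisson points have intensity $\kappa_0$ and occupy an interval of half-length $\ell'=Z\sqrt\chi\,\ell$, displaced by a tight amount.

The displacement has no effect as $\ell\to\infty$. It adds or removes $O_P(1)$ points, each with $|\xi_i|\sim\ell'$. Let $\mathcal R=(\zeta'-H)^{-1}$. Adding such a point, with coupling vector $x$, changes $\mathcal R_{00}$ by
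\[
\frac{(x^\top\mathcal Re_0)^2}{\zeta'-\xi_i-tJ_{ii}-x^\top\mathcal Rx}.
\]
The numerator is $O_P(1)$. The Gaussian part of $H$ has norm $O_P(\sqrt\ell)$. By Weyl's inequality the ordered eigenvalues lie within that distance of the ordered points. The trace norm of $\mathcal R$, and hence $x^\top\mathcal Rx$, is therefore $O_P(\sqrt\ell)$. The change is $O_P(1/\ell)$.

Now let $\nu_N$ be the measure with mass $w_k$ at $\sqrt\chi\,[\sqrt N(\lambda_k-E)-\zeta_*]$. We use the compact space of subprobability measures with the vague topology, and a metric $\mathrm d$ for convergence in law on it. Lemma~\ref{L3} allows us to replace $A$ by $A_\ell$ in Eq.~\eqref{SM}, because the denominator has imaginary part at least $c\im\zeta/\sqrt N$ w.h.p. The resulting approximation of measures is preserved by the tight translation $\zeta_*$. We obtain
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\mathrm d\big(\nu_N,m^2\nu^{(\ell)}\big)=0 .
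\]
Both families therefore converge in law to the same limit, which defines $m^2\nu_{\kappa_0,t}$. Its mass is $m^2$, because Eq.~\eqref{sum} holds however slowly $\sqrt N\eta$ diverges.

\subsection{Convergence of the individual overlaps}

The number of eigenvalues of $A$ within $R/\sqrt N$ of $E$ is at most $(1+R^2)S(E+i/\sqrt N)$, which is tight. By interlacing, the same count for $M$ is tight. So the limit measure has finitely many support points in each bounded interval.

We must check that its atoms do not arise by merging. The residues of Eq.~\eqref{SM} give
\begin{equation}
\frac1{w_k}=\alpha^2\sum_j\frac{(v\cdot u_j^0)^2}{(\lambda_k-\lambda_j^0)^2},
\label{res}
\end{equation}
where $(\lambda_j^0,u_j^0)$ are the eigenpairs of $A$. Since $v$ is uniform and independent of $A$, the minimum of $N(v\cdot u_j^0)^2$ over the tight number of $j$ in the window is bounded away from zero in probability. Between $\lambda_k$ and either of its neighbors lies some $\lambda_j^0$. If $w_k\ge\epsilon$, Eq.~\eqref{res} gives
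\[
N(\lambda_k-\lambda_{k\pm1})^2\ge\epsilon\alpha^2N(v\cdot u_j^0)^2 .
\]
Atoms of mass at least $\epsilon$ therefore stay separated from all others. Together with Eq.~\eqref{sum}, this proves the convergence of the sorted weights. The limit of $Q$ is positive because the limit measure is purely atomic.

Finally, take the site with $h_i$ closest to $h_\alpha$, and consider $A$ at $z=E+i/\sqrt N$. Lemma~\ref{L1} and Eq.~\eqref{mom} give $1/s_i=O_P(N^{-1/2})$. By Eq.~\eqref{sG}, $A$ has an eigenvalue within $O_P(N^{-1/2})$ of $E$. For $\lambda_k$ in the window, the term of this eigenvalue in Eq.~\eqref{res} is bounded away from zero in probability. The terms with $|\lambda_j^0-\lambda_+|>\epsilon$ already sum to $\chi$, as $N\to\infty$ and then $\epsilon\to0$. Every limiting atom thus has mass strictly less than $1/(\alpha_c^2\chi)=m^2$. \qed

\section{Derivation of the Scaling Functions}\label{E}

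Let $h_*=\max_ih_i$. We first show that
\begin{equation}
\lambda_+-\lambda_1^0=Z(1-h_*)+o_P(N^{-1/a}).
\label{weib}
\end{equation}
Since the $h_i$ are i.i.d., this implies $N^{1/a}(\lambda_+-\lambda_1^0)\to X$ in law. It is the Weibull law of Refs.~\cite{LS,KLP}; we include a proof that covers our hypotheses on $P$.

For the lower bound on $\lambda_1^0$, take $\delta=xN^{-1/a}$ with $x>0$. Then $\kappa\to0$ and $A=A_0$ w.h.p. If $h_*>h_\alpha$, the argument of $r(h_*)$ at $z=E+i/\sqrt N$ is close to $\pi$. Lemma~\ref{L2} then gives $\re s_i<0$ at that site. By Eq.~\eqref{sG}, $\re G$ is not positive semidefinite, so $\lambda_1^0>E$. Using this on finer and finer finite grids of $x$ gives the lower bound.

For the upper bound we use a Gaussian comparison in the manner of Gordon \cite{Gordon}. Slepian's inequality \cite{Slepian} concerns two Gaussian processes with equal means and variances. It states that the one with larger covariances has the stochastically smaller maximum. Condition on $D=\operatorname{diag}(h_i)$. Let $\gamma_0$ be a standard Gaussian scalar and $\gamma,\gamma'$ standard Gaussian vectors, all independent. For unit vectors $u,x$ we compare
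\begin{align*}
\text{(G)}:\quad&u^\top Au+\sigma\sqrt{2/N}\,\gamma_0&&\text{with}\quad u^\top Du+2\sigma\,\gamma\cdot u/\sqrt N,\\
\text{(W)}:\quad&\sqrt N\sum_i\sqrt{h_i}\,x_i\,(y_i\cdot u)+\gamma_0\|D^{1/2}x\|&&\text{with}\quad\|D^{1/2}x\|\,\gamma'\cdot u+\gamma\cdot D^{1/2}x .
\end{align*}
With $s=D^{1/2}x$, the differences of covariances are $2\sigma^2(1-u\cdot u')^2/N$ and $(1-u\cdot u')(\|s\|\|s'\|-s\cdot s')$. They are nonnegative and vanish on the diagonal.

Fix $\omega>h_*$. Bound the second process by completing the square in (G), and by Cauchy--Schwarz with $1=x^\top Dx/\omega+x^\top(1-D/\omega)x$ in (W). Since $\PP(\gamma_0\ge0)=1/2$, we obtain $\PP(\lambda_1^0>c\,|\,h)\le2\PP(\Xi>c\,|\,h)$ for all $c>0$, where
\[
\Xi=\omega+\frac{\sigma^2}N\sum_i\frac{\gamma_i^2}{\omega-h_i}\quad\text{in (G)},\qquad\Xi=\frac{\omega\|\gamma'\|^2}{n}+\frac1n\sum_i\frac{\gamma_i^2h_i\omega}{\omega-h_i}\quad\text{in (W)}.
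\]
The conditional mean of $\Xi$ is $\Phi_N(\omega)$, the function $\Phi$ with empirical averages in place of $\langle\cdot\rangle$.

Choose $\omega=h_*+\epsilon N^{-1/a}$. Then $\max_i(1-h_i)/(\omega-h_i)$ is tight. Since $\langle(1-h)^{-2}\rangle<\infty$, Chebyshev's inequality gives $\Xi=\Phi_N(\omega)+O_P(N^{-1/2})$ and $\Phi_N(1)=\lambda_++O_P(N^{-1/2})$. The same domination and the law of large numbers give
\[
\frac{\Phi_N(\omega)-\Phi_N(1)}{\omega-1}=b-\frac1n\sum_i\frac{\psi(h_i)}{(\omega-h_i)(1-h_i)}\to Z .
\]
Letting $\epsilon\to0$ proves Eq.~\eqref{weib}.

\emph{Proof of Theorem~\ref{T2}.} Here $\kappa=O(N^{1/a-1/2})\to0$ and $N^{1/a}(E-\lambda_+)\to m^2y$. By Appendix~\ref{C}, $\lambda_*$ and $E$ lie w.h.p.\ in the same gap of the spectrum of $A$. If $\lambda_1^0<E$, interlacing gives $\lambda_1=\lambda_*$, and so $w_1\to m^2$. If $\lambda_1^0>E$, then $\lambda_1\ge\lambda_1^0>\lambda_*$, and so $w_1\to0$.

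To locate $\lambda_1$ in the second case, take $y'>y$, with corresponding $\alpha'$ and $E'$. On the event $\lambda_1^0<E'$, monotonicity in $\alpha$ and the first case give $\lambda_1\le E'+O_P(N^{-1/2})$. Finer and finer finite grids of $y'$ show that $\lambda_1=\lambda_1^0+o_P(N^{-1/a})$. The law of $X$ is continuous, so the theorem follows from Eq.~\eqref{weib}. \qed

\section{Derivation of the Recovery Thresholds}\label{F}

We use the symmetry argument behind rotationally invariant estimators \cite{Bun}. By invariance we may write $(M,v)=(OM_0O^\top,Ov_0)$, with $O$ Haar distributed and independent of $(M_0,v_0)$. Multiplying $O$ on the right by the reflection of one eigenspace of $M_0$ preserves its law. It leaves $M$ unchanged and reverses the corresponding component of $v$. Let $\Pi_k$ be the spectral projections of $M$. Cross terms vanish by this symmetry, so every estimator satisfies
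\begin{equation}
\EE(\hat v\cdot v)^2=\EE\sum_k(\Pi_k\hat v\cdot\Pi_kv)^2\le\EE Q .
\label{opt}
\end{equation}
Almost surely the only possible degenerate eigenspace is the kernel in (W), which is orthogonal to $v$.

\emph{Proof of Theorem~\ref{T3}(i).} For $\kappa\to0$ and for $\kappa\to\infty$, the limits follow from Eq.~\eqref{opt} and Theorem~\ref{T1}. If $\kappa\to\kappa_0\in(0,\infty)$, then $\lim\EE Q<m^2$. In that case, choose uniformly one eigenvector with eigenvalue within $R/\sqrt N$ of $E$. For large fixed $R$, these eigenvectors have total weight at least $m^2/2$ with probability at least $1/2$, and their number is tight. Hence $\liminf\mathcal O_N>0$. Passing to subsequences gives both equivalences. \qed

\emph{Proof of Theorem~\ref{T3}(ii).} If $N\delta^a\to0$, the leading eigenvector attains $m^2$ by Theorem~\ref{T2} with $y=0$. It is optimal by Eq.~\eqref{opt}, which also holds for random $\alpha$.

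For the converse, write each term of $A$ as $\alpha_iv_iv_i^\top$, with $\alpha_i=qh_i\|y_i\|^2$ and $v_i=y_i/\|y_i\|$. The direction $v_i$ is uniform and independent of $\alpha_i$. For large $N$, the event $1\le\|y_i\|^2\le2$ has probability at least $1/3$. Restricting to it shows that the density of $\alpha_i$ is at least $c\delta^{a-1}$ on $[q-2\delta,q-\delta]$.

We can therefore generate the terms by marking each one independently with probability $c\delta^a$, in such a way that marked terms have exactly the law of the spike $\alpha vv^\top$. Given the marks, the spike and the $K$ marked terms are exchangeable, and $M$ is symmetric in them. All terms of $M$ are positive semidefinite, and these $K+1$ have strength at least $q/2$. Their squared overlaps with $\hat v$ thus sum to at most $2\|M\|/q$, which gives
\[
\EE(\hat v\cdot v)^2\le\EE\min\Big(1,\frac{2\|M\|}{q(K+1)}\Big).
\]
The norm is tight, and $K\to\infty$ when $N\delta^a\to\infty$. So the right side tends to zero. \qed

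\end{document}
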